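\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ri}{\mathrm i}
\newcommand{\nb}{\mathbb N}
\newcommand{\zb}{\mathbb Z}
\newcommand{\rb}{\mathbb R}
\DeclareMathOperator{\meas}{meas}

\title{\bf A short proof of the asymptotic formula for\\
partitions into Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\kappa>0$ and $m\in\nb\cup\{\infty\}$, let $p_{\kappa,m}(n)$ count the
partitions of $n$ into terms of the sequence
$(\lfloor \ell^\kappa\rfloor)_{\ell\in\nb}$, each term being used at most $m$
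times. Zhou and Li found an asymptotic formula of Hardy--Ramanujan type for this
function. We give a short direct proof of their formula, for all $\kappa$ and $m$.
It uses no general partition theorem, no contour shift, and no uniform
exponential sum estimate on the minor arcs. The major arc is treated by a Riemann
sum, and the minor arcs by a packing argument and compactness.
\end{abstract}

\section{Introduction and statement of results}\label{sec1}

\subsection{Background}

Fix a real number $\kappa>0$ and $m\in\nb\cup\{\infty\}$. The integers
$a_\ell=\lfloor\ell^\kappa\rfloor$, $\ell\ge1$, form the \emph{Piatetski-Shapiro
sequence} with exponent $\kappa$. We write $p_{\kappa,m}(n)$ for the number of
solutions of $n=\sum_\ell r_\ell a_\ell$ in integers $0\le r_\ell\le m$. Thus
\begin{equation}\label{eqG}
G(z):=\sum_{n\ge0}p_{\kappa,m}(n)e^{-nz}=\prod_{\ell\ge1}g(e^{-a_\ell z}),
\qquad g(w):=\sum_{0\le r\le m}w^r,
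\end{equation}
for $\Re(z)>0$.

The asymptotics for $\kappa=1$ and $m\in\{1,\infty\}$ go back to Hardy and
Ramanujan \cite{HR}. Wright \cite{Wr} treated $p_{\kappa,\infty}(n)$ for
$\kappa\in\nb$, Luca and Ralaivaosaona \cite{LR} treated $p_{1/2,\infty}(n)$, and
Chern \cite{Ch} treated $p_{1/2,1}(n)$. Zhou and Li \cite{ZL} settled the general
case. Their proof rests on the partition theorems of Roth and Szekeres \cite{RS}
and of Liardet and Thomas \cite{LT}. To apply these, they show that
\begin{equation}\label{eqRS}
\frac1{\log H}\sum_{\ell\le H}\|a_\ell y\|^2\to\infty
\quad\text{uniformly for }\frac1{2a_H}\le y\le\frac12
\end{equation}
as $H\to\infty$, where $\|\cdot\|$ is the distance to the nearest integer. They
also continue the series $\sum a_\ell^{-s}$, bound it on vertical lines, and shift
a Mellin integral to expand $\log G$ and its derivatives.

Other methods reach parts of this range. For $\kappa\in\nb$ and $m=\infty$,
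Tenenbaum, Wu and Li \cite{TWL} gave a saddle-point proof. Fern\'andez and Maci\'a
\cite{FM} used its minor arc estimate to treat $\kappa\in\nb$ and
$m\in\{1,\infty\}$. Debruyne and Tenenbaum \cite{DT} showed that very little
arithmetic is needed when multiplicities are unrestricted, and their method was
extended in \cite{BBBF,OY}. The theorems in these last three papers assume the
continuation and vertical growth of the Dirichlet series. Moreover, the minor arc
argument of \cite{DT} gains a power of $\Re(z)$ from a single factor of the
product, which is not available for bounded multiplicities.

\subsection{Main results}

We prove the theorem of Zhou and Li by one direct argument, valid for all
$\kappa$ and $m$. Put $\alpha=1/\kappa$, and let
\[
\zeta_\kappa(s)=\sum_{\ell\ge1}a_\ell^{-s}\quad(\Re(s)>\alpha),\qquad
\Theta(z)=\sum_{\ell\ge1}e^{-a_\ell z}\quad(\Re(z)>0).
\]
The letter $h$ always denotes an integer, and complex powers and logarithms take
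their principal values. Set
\[
d_h=\frac{\Gamma(\alpha+1)}{(h+1)!},\qquad
b=\begin{cases}-1/2,&\alpha\notin\nb,\\ -\alpha/(\alpha+1),&\alpha\in\nb,\end{cases}
\]
and define $R(z)$ by
\begin{equation}\label{eqR}
\Theta(z)=\sum_{0\le h<\alpha}d_hz^{h-\alpha}+be^{-z}+R(z).
\end{equation}
The first statement gives a meaning to the constants in the theorem. It is the
part of \cite[Proposition 1.1]{ZL} that we need, with $\zeta_\kappa'(0)$ written
as an integral. The series given there are recovered in Remark \ref{remser}.

\begin{proposition}\label{prozeta}
For some $\nu>0$, the function $\zeta_\kappa(s)$ extends meromorphically to
$\Re(s)>-\nu$. Its poles there are the points $\alpha-h$ with $0\le h<\alpha$.
They are simple, with residues $d_h/\Gamma(\alpha-h)$. Moreover,
\[
\zeta_\kappa(0)=b,\qquad \zeta_\kappa'(0)=\int_0^\infty R(u)\,\frac{du}u .
\]
\end{proposition}

When $m=\infty$, negative powers of $m+1$ are read as $0$.

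\begin{theorem}[{Zhou and Li \cite[Theorem 1.2]{ZL}}]\label{main}
Let $\kappa>0$ and $m\in\nb\cup\{\infty\}$. Put
\[
\beta=\bigl(1-(m+1)^{-\alpha}\bigr)\alpha\,\Gamma(\alpha+1)\zeta(\alpha+1),\qquad
(K,b_m)=\begin{cases}
\bigl((m+1)^{\zeta_\kappa(0)},\,0\bigr),&m\in\nb,\\[2pt]
\bigl(e^{\zeta_\kappa'(0)},\,\zeta_\kappa(0)\bigr),&m=\infty.
\end{cases}
\]
There are computable real constants $\lambda_{\kappa,m}(h)$ such that, as
$n\to\infty$,
\[
p_{\kappa,m}(n)\sim\frac{K}{\sqrt{2\pi\beta(\alpha+1)}}
\left(\frac\beta n\right)^{\frac12+\frac{1/2-b_m}{\alpha+1}}
\exp\Biggl(\sum_{0\le h\le\alpha}\lambda_{\kappa,m}(h)
\left(\frac n\beta\right)^{\frac{\alpha-h}{\alpha+1}}\Biggr).
\]
\end{theorem}

\begin{remark}
The $\lambda_{\kappa,m}(h)$ are the Taylor coefficients defined in \eqref{eqlam}.
With $c_h$ as in \eqref{eqPhi}, and $c_h=0$ for $h\ge\alpha$, the first three are
\[
(1+\kappa)\beta,\qquad c_1,\qquad c_2-\frac{(\alpha-1)^2c_1^2}{2(\alpha+1)\beta}.
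\]
\end{remark}

The proof is shorter than that of \cite{ZL} for two reasons.

First, we replace \eqref{eqRS} by the divergence of $\sum_\ell\|a_\ell y\|^2$ for
each \emph{fixed} $y\notin\zb$, which takes a few lines to check. This suffices
because the growth of $a_\ell$ alone forces the set where the sum is small to have
small measure (Proposition \ref{prominor}). The theorems of \cite{RS,LT} are then
not needed.

Second, we work with $\Theta$ in place of $\zeta_\kappa$. A single estimate for $R$
gives both Proposition \ref{prozeta} and the behaviour of $G$ near $0$. We need no
bounds on vertical lines and no derivatives of $\log G$. The results we quote are
Poisson summation and the two textbook inequalities stated in Section \ref{sec31}.

Several ideas come from earlier work. The divergence condition is the one in
Cassels's theorem on sums of distinct terms of a sequence \cite{Ca}. Applying the
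triangle inequality to the level sets of such a sum is a device of Hal\'asz
\cite{Ha}. The Riemann sum in Proposition \ref{promajor} extends Newman's
treatment of ordinary partitions \cite{Ne}. The use of an approximate saddle point
is classical; see Meinardus \cite{Me} and B\'aez-Duarte \cite{BD}. From \cite{ZL}
we keep the use of the equidistribution of $n^\alpha$ and of $y\ell^\kappa$, the
elementary lower bound for $\sum\|a_\ell y\|^2$ at small $y$, and the series
reversion that defines $\lambda_{\kappa,m}(h)$.

Section \ref{sec2} deduces Theorem \ref{main} from Proposition \ref{prozeta} and two
conditions on the sequence $(a_\ell)$. Section \ref{sec3} verifies the conditions,
and Section \ref{sec4} derives Proposition \ref{prozeta} from the first of them.
Implied constants may depend on $\kappa$ and $m$.

\section{The proof of Theorem \ref{main}}\label{sec2}

The two conditions are the following.
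\begin{itemize}
\item[(I)] There is $\nu\in(0,1)$ such that $R(z)\ll\min(|z|^\nu,|z|^{-\nu})$ for
$|\arg z|\le\pi/4$.
\item[(II)] For every $y\in\rb\setminus\zb$ we have
$\sum_{\ell\ge1}\|a_\ell y\|^2=\infty$.
\end{itemize}
Condition (I) controls the major arc. Let
\begin{equation}\label{eqPhi}
\Phi(z)=\sum_{0\le h<\alpha}c_hz^{h-\alpha},\qquad
c_h=\bigl(1-(m+1)^{h-\alpha}\bigr)d_h\,\zeta(\alpha+1-h).
\end{equation}
These coefficients are positive, and $\beta=\alpha c_0$.

\begin{proposition}\label{promajor}
We have $G(z)\sim Kz^{-b_m}e^{\Phi(z)}$ as $|z|\to0$ and $\arg z\to0$.
\end{proposition}

\begin{proof}
Let $L(z)=-\sum_\ell\log(1-e^{-a_\ell z})=\sum_{k\ge1}\Theta(kz)/k$. By \eqref{eqR},
\[
L(z)=\sum_{0\le h<\alpha}d_h\,\zeta(\alpha+1-h)z^{h-\alpha}-b\log(1-e^{-z})
+\sum_{k\ge1}\frac{R(kz)}k .
\]
Write $z=r\omega$ with $r=|z|$, and put $u_r=r\lceil u/r\rceil$. The last sum equals
$\int_0^\infty R(\omega u_r)u_r^{-1}\,du$. As $r\to0$ and $\omega\to1$, the integrand
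tends to $R(u)/u$. It is $O(\min(u^{\nu-1},u^{-\nu-1}))$ by (I), since $u_r\ge u$.
Dominated convergence and Proposition \ref{prozeta} give
\[
L(z)=\sum_{0\le h<\alpha}d_h\,\zeta(\alpha+1-h)z^{h-\alpha}
-\zeta_\kappa(0)\log z+\zeta_\kappa'(0)+o(1).
\]
The claim follows, because $G(z)=e^{L(z)}$ for $m=\infty$ and
$G(z)=e^{L(z)-L((m+1)z)}$ for $m\in\nb$.
\end{proof}

Condition (II) controls the minor arcs. For $x>0$ and $y\in\rb$, put
\[
\sigma=x^{-1-\alpha/2},\qquad \varphi_x(y)=\frac{G(x+2\pi\ri y)}{G(x)} .
\]

\begin{proposition}\label{prominor}
We have
\[
\lim_{A\to\infty}\ \limsup_{x\to0^+}\ \sigma\int_{A/\sigma<|y|\le1/2}|\varphi_x(y)|\,dy=0 .
\]
\end{proposition}

\begin{proof}
Let $0<x\le1$ and $H=x^{-\alpha}$, so that $\sigma=H^{\kappa+1/2}$. For $T\ge1$ put
\[
S(y)=\sum_{\ell\le H}\|a_\ell y\|^2,\qquad
E_T=\{y\in[-\tfrac12,\tfrac12]:S(y)\le T\}.
\]

\emph{Step 1: a pointwise bound.}
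Let $w=\rho e^{2\pi\ri v}$ with $1/3\le\rho<1$. Since
$4\rho\ge\frac34(1+\rho)^2$ and $\sin^2\pi v\ge4\|v\|^2$, we have
\[
|1+w|=\sqrt{(1+\rho)^2-4\rho\sin^2\pi v}\le(1+\rho)\bigl(1-\tfrac32\|v\|^2\bigr).
\]
Group the terms of $g(w)$ into pairs $w^{2j}(1+w)$. A term is left over only when
$m$ is finite and even, and then its modulus is $\rho^m\le g(\rho)/3$. Hence
$|g(w)|\le(1-\|v\|^2)g(\rho)$. Apply this to the factors of \eqref{eqG} with
$\ell\le H$, for which $a_\ell x\le1$, and apply $|g(w)|\le g(|w|)$ to the others.
We obtain
\begin{equation}\label{eqpt}
|\varphi_x(y)|\le e^{-S(y)}.
\end{equation}

\emph{Step 2: packing.}
Let $0<|y|\le1/2$ and $M=\min(H,|2y|^{-\alpha})\ge1$. For $\ell\le M$ we have
$\|a_\ell y\|=a_\ell|y|\ge\ell^\kappa|y|/2$, and so
\[
S(y)\gg y^2M^{2\kappa+1}\gg\min(\sigma^2y^2,\,|y|^{-\alpha}).
\]
Thus there is $C=C(\kappa)\ge2$ such that, for all $T\ge1$ and $|y|\le1/2$,
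\begin{equation}\label{eqgap}
S(y)\le4T\quad\Longrightarrow\quad
|y|\le\frac{C\sqrt T}\sigma\quad\text{or}\quad|y|\ge\frac1{CT^\kappa}.
\end{equation}
Cut $[-\frac12,\frac12]$ into $O(T^\kappa)$ intervals of length less than
$1/(CT^\kappa)$. If $y,y'\in E_T$, then $S(y-y')\le2S(y)+2S(y')\le4T$. If they also
lie in the same interval, \eqref{eqgap} forces $|y-y'|\le C\sqrt T/\sigma$.
Therefore, uniformly in $x$ and $T$,
\begin{equation}\label{eqmeas}
\meas(E_T)\ll T^{\kappa+1/2}/\sigma .
\end{equation}

\emph{Step 3: compactness.}
Fix $T\in\nb$. The open sets $\{y:\sum_{\ell\le N}\|a_\ell y\|^2>T\}$ increase with
$N$. By (II) they cover the compact set $1/(CT^\kappa)\le|y|\le1/2$, so one of them
contains it. Hence, for all small $x$, the set $E_T$ avoids this compact set, and by
\eqref{eqgap} it lies in $|y|\le C\sqrt T/\sigma$. For such $x$ and all
$A\ge C\sqrt T$, the bounds \eqref{eqpt} and \eqref{eqmeas} give
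\[
\sigma\int_{A/\sigma<|y|\le1/2}|\varphi_x(y)|\,dy
\le\sigma\sum_{j\ge T}e^{-j}\meas(E_{j+1}\setminus E_j)
\ll\sum_{j\ge T}j^{\kappa+1/2}e^{-j}.
\]
The implied constant does not depend on $T$, and the last sum tends to $0$ as
$T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $-\Phi'$ decreases from $\infty$ to $0$ on $(0,\infty)$. Let $x>0$ be
the solution of $-\Phi'(x)=n$; then $x\to0$ as $n\to\infty$. By \eqref{eqG},
\begin{equation}\label{eqC}
p_{\kappa,m}(n)=\frac{G(x)e^{nx}}{\sigma}
\int_{-\sigma/2}^{\sigma/2}\varphi_x(v/\sigma)\,e^{2\pi\ri nv/\sigma}\,dv .
\end{equation}
Fix $A>0$. For $|v|\le A$, the point $z=x+2\pi\ri v/\sigma$ satisfies
$z/x=1+O(Ax^{\alpha/2})$. Hence $\Phi''\sim(\alpha+1)\beta\sigma^2$ uniformly on the
segment $[x,z]$. By Proposition \ref{promajor} and Taylor's formula, the integrand in
\eqref{eqC} is
\[
(1+o(1))\exp\bigl(\Phi(z)-\Phi(x)-\Phi'(x)(z-x)\bigr)
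=e^{-2\pi^2(\alpha+1)\beta v^2}+o(1),
\]
uniformly for $|v|\le A$. Proposition \ref{prominor} bounds the part with $|v|>A$.
Letting $n\to\infty$ and then $A\to\infty$, we see that the integral in \eqref{eqC}
tends to $(2\pi\beta(\alpha+1))^{-1/2}$. Applying Proposition \ref{promajor} to
$G(x)$, we get
\begin{equation}\label{eqx}
p_{\kappa,m}(n)\sim\frac{K\,x^{1+\alpha/2-b_m}}{\sqrt{2\pi\beta(\alpha+1)}}\,
e^{\Phi(x)+nx}.
\end{equation}

It remains to express $x$ in terms of $t=(\beta/n)^{1/(\alpha+1)}$. The equation
$-\Phi'(x)=n$ reads
\[
t=x\Biggl(1+\sum_{1\le h<\alpha}\frac{(\alpha-h)c_h}{\beta}\,x^h\Biggr)^{-1/(\alpha+1)}.
\]
The right side is analytic at $x=0$, with derivative $1$ there. So $x=tW(t)$ for
large $n$, where $W$ is a convergent real power series with $W(0)=1$, obtained by
reversion. Define $\lambda_{\kappa,m}(h)$ by the identity of convergent power series
\begin{equation}\label{eqlam}
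\sum_{0\le h<\alpha}(\alpha+1-h)\,c_h\,t^h\,W(t)^{h-\alpha}
=\sum_{h\ge0}\lambda_{\kappa,m}(h)\,t^h .
\end{equation}
Each coefficient is computed from $\alpha$ and the $c_h$ by finitely many arithmetic
operations. Now
\[
\Phi(x)+nx=\Phi(x)-x\Phi'(x)=\sum_{0\le h<\alpha}(\alpha+1-h)c_hx^{h-\alpha}
=\sum_{0\le h\le\alpha}\lambda_{\kappa,m}(h)\,t^{h-\alpha}+o(1).
\]
Insert this and $x\sim t$ into \eqref{eqx}. Since
$\frac{1+\alpha/2-b_m}{\alpha+1}=\frac12+\frac{1/2-b_m}{\alpha+1}$, the theorem follows.
\end{proof}

\section{The check of the conditions (I) and (II)}\label{sec3}

\subsection{An equidistribution lemma}\label{sec31}

We use two classical inequalities. The first is van der Corput's derivative test
\cite[Theorem 8.20]{IK}. Let $k\ge2$ be an integer, $\tau=1/(2^k-2)$ and $X\ge1$. If
$f\in C^k[X,2X]$ is real and $0<\Lambda\le|f^{(k)}|\le D\Lambda$, then
\begin{equation}\label{eqvdc}
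\sum_{X<n\le2X}e^{2\pi\ri f(n)}\ll_{k,D}X\Lambda^\tau+X^{1-2^{2-k}}\Lambda^{-\tau}.
\end{equation}
The second is the Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN}.
Write $\{\cdot\}$ for the fractional part. For real $\xi_1,\dots,\xi_N$, $u\in[0,1]$
and $J\in\nb$,
\begin{equation}\label{eqET}
\#\{n\le N:\{\xi_n\}<u\}-uN\ll\frac NJ+\sum_{j\le J}\frac1j
\Bigl|\sum_{n\le N}e^{2\pi\ri j\xi_n}\Bigr|,
\end{equation}
with an absolute constant. They have the following standard consequence.

\begin{lemma}\label{lemeq}
Fix a real $y\ne0$ and a non-integral $\gamma>0$. There is $\eta\in(0,1)$ such that,
uniformly for $u\in[0,1]$,
\[
\#\{n\le N:\{yn^\gamma\}<u\}=uN+O_{y,\gamma}(N^{1-\eta}).
\]
Consequently $\sum_{n\le N}(\{yn^\gamma\}-\frac12)\ll_{y,\gamma}N^{1-\eta}$.
\end{lemma}

\begin{proof}
Take $k=\lceil\gamma\rceil+1$ and $\theta=k-\gamma\in(1,2)$. For $j\in\nb$, the function
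$f(v)=jyv^\gamma$ satisfies $|f^{(k)}|\asymp jX^{-\theta}$ on $[X,2X]$. As
$\tau\le2^{1-k}$, the number $\eta=\frac12\min(\theta\tau,\,2^{2-k}-\theta\tau)$ is
positive, and the sum in \eqref{eqvdc} is $O(jX^{1-2\eta})$. By \eqref{eqET} with
$J=\lceil X^\eta\rceil$, the range $X<n\le2X$ contributes an error $O(X^{1-\eta})$.
Summing over $X=N/2,N/4,\dots$ gives the first claim. Integrating it over $u\in[0,1]$
gives the second.
\end{proof}

\subsection{The condition (I)}

Let $|\arg z|\le\pi/4$, so that $\Re(z)\asymp|z|$. For $|z|\ge1$ the bound follows
from \eqref{eqR}, since $\Theta(z)$ and $e^{-z}$ decay exponentially and each
exponent $h-\alpha$ is negative.

Let $|z|\le1$. For $n\in\nb$, exactly $\lceil n^\alpha\rceil-1$ indices $\ell$ satisfy
$a_\ell<n$. Since $e^{-az}=(e^z-1)\sum_{n>a}e^{-nz}$ for $a\in\zb$, we have
\begin{equation}\label{eqTh}
\Theta(z)=(e^z-1)\sum_{n\ge1}\bigl(\lceil n^\alpha\rceil-1\bigr)e^{-nz}.
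\end{equation}
Put $\mu=0$ if $\alpha\in\nb$ and $\mu=1/2$ otherwise, and write
\[
\lceil n^\alpha\rceil-1=n^\alpha+(\mu-1)+\varepsilon_n,\qquad
\varepsilon_n=\{-n^\alpha\}-\mu .
\]
Then $U_N:=\sum_{n\le N}\varepsilon_n\ll N^{1-\eta}$ for some $\eta\in(0,1)$. This is
Lemma \ref{lemeq} if $\alpha\notin\nb$, and otherwise $\varepsilon_n=0$. By partial
summation,
\[
\sum_{n\ge1}\varepsilon_ne^{-nz}=(1-e^{-z})\sum_{N\ge1}U_Ne^{-Nz}\ll|z|^{\eta-1}.
\]
Poisson summation, applied to the continuous function $u^\alpha e^{-uz}\mathbf 1_{u>0}$,
gives Lipschitz's formula
\[
\sum_{n\ge1}n^\alpha e^{-nz}=\sum_{k\in\zb}\frac{\Gamma(\alpha+1)}{(z+2\pi\ri k)^{\alpha+1}}
=\frac{\Gamma(\alpha+1)}{z^{\alpha+1}}+O(1).
\]
Substituting these two estimates into \eqref{eqTh}, we find
\[
\Theta(z)=\Gamma(\alpha+1)\frac{e^z-1}{z^{\alpha+1}}+\mu-1+O(|z|^\eta)
=\sum_{h\ge0}d_hz^{h-\alpha}+\mu-1+O(|z|^\eta).
\]
The terms with $h>\alpha$ contribute $O(|z|^{1-\{\alpha\}})$. A term with $h=\alpha$
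occurs only for $\alpha\in\nb$, and it equals $1/(\alpha+1)$. So the constant term is
$b$ in both cases. As $b=be^{-z}+O(|z|)$, condition (I) holds for every sufficiently
small $\nu>0$.

\subsection{The condition (II)}

By symmetry and periodicity we may assume $0<y\le1/2$. It is enough to show that
$\|a_\ell y\|$ does not tend to $0$.

Let $\kappa\notin\nb$. By Lemma \ref{lemeq}, infinitely many $\ell$ satisfy
$\frac23\le\{y\ell^\kappa\}<\frac56$. Since $0\le y\ell^\kappa-ya_\ell<\frac12$, each
of them has $\|a_\ell y\|\ge\frac16$.

Let $\kappa\in\nb$, and suppose that $\|\ell^\kappa y\|\to0$. The $\kappa$-th finite
difference of $\ell^\kappa$ is $\kappa!$, so $\kappa!\,y\in\zb$. But then
$\|\ell^\kappa y\|=y$ whenever $\ell\equiv1\pmod{\kappa!}$, a contradiction.

\section{The proof of Proposition \ref{prozeta}}\label{sec4}

Put $F(u)=\Theta(u)-be^{-u}$. For $\Re(s)>\alpha$, termwise integration and
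\eqref{eqR} give
\begin{align*}
\Gamma(s)\bigl(\zeta_\kappa(s)-b\bigr)&=\int_0^\infty F(u)u^{s-1}\,du\\
&=\int_0^1R(u)u^{s-1}\,du+\sum_{0\le h<\alpha}\frac{d_h}{s+h-\alpha}
+\int_1^\infty F(u)u^{s-1}\,du .
\end{align*}
By (I), the integral over $(0,1)$ is holomorphic for $\Re(s)>-\nu$. The integral over
$(1,\infty)$ is entire, and so is $1/\Gamma(s)$. This gives the continuation, the
poles and the residues.

For $h<\alpha$ we have $1/(h-\alpha)=-\int_1^\infty u^{h-\alpha-1}\,du$. Hence the
last line of the display takes the value $\int_0^\infty R(u)\,du/u$ at $s=0$. Since
$1/\Gamma(s)=s+O(s^2)$, we conclude that
\[
\zeta_\kappa(s)=b+s\int_0^\infty R(u)\,\frac{du}u+O(s^2).
\]
This proves Proposition \ref{prozeta}, and the proof of Theorem \ref{main} is
complete. \qed

\begin{remark}\label{remser}
The series for $\zeta_\kappa'(0)$ in \cite{ZL} were not needed above. We recover them
by the rearrangements used there. If $\alpha\in\nb$, the value $n$ occurs
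$(n+1)^\alpha-n^\alpha$ times in $(a_\ell)$. Hence
$\zeta_\kappa(s)=\sum_{0\le h<\alpha}\binom\alpha h\zeta(s-h)$ and
$\zeta_\kappa'(0)=\sum_{0\le h<\alpha}\binom\alpha h\zeta'(-h)$.

If $\alpha\notin\nb$, put $w_n(s)=(n-1)^{-s}-n^{-s}$. For $\Re(s)>\alpha$, the count
behind \eqref{eqTh} and the binomial series give
\[
\zeta_\kappa(s)=\sum_{n\ge2}\bigl(n^\alpha-\tfrac12+\varepsilon_n\bigr)w_n(s)
=\sum_{j\ge1}\binom{s+j-1}{j}\bigl(\zeta(s+j-\alpha)-1\bigr)-\frac12
+\sum_{n\ge2}\varepsilon_nw_n(s).
\]
Away from the poles, both series on the right converge locally uniformly in
$\Re(s)>-\eta$. For the first, use $\zeta(s+j-\alpha)-1\ll2^{-j}$; for the second, use
partial summation and $U_N\ll N^{1-\eta}$. Differentiating at $s=0$ yields
\[
\zeta_\kappa'(0)=\sum_{j\ge1}\frac{\zeta(j-\alpha)-1}{j}
+\sum_{n\ge2}\Bigl(\{-n^\alpha\}-\frac12\Bigr)\log\frac n{n-1}.
\]
This takes the form given in \cite[Proposition 1.1]{ZL} if, for
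$j>\lceil\alpha\rceil$, one writes $\zeta(j-\alpha)-1=\sum_{n\ge2}n^{\alpha-j}$ and
sums over $j$ first.
\end{remark}

\end{document}
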